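\documentclass{amsart}
\usepackage{amssymb}
\usepackage[colorlinks = true]{hyperref}

\newcommand{\bk}{\Bbbk}
\newcommand{\fg}{\mathfrak{g}}
\newcommand{\fh}{\mathfrak{h}}
\newcommand{\fn}{\mathfrak{n}}
\newcommand{\fp}{\mathfrak{p}}
\newcommand{\fq}{\mathfrak{q}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\fc}{\mathfrak{c}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\LL}{\ell\ell}

\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Tor}{Tor}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\pd}{pd}
\DeclareMathOperator{\rad}{rad}

\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}

\theoremstyle{remark}
\newtheorem{rmk}[thm]{Remark}

\title{Support varieties and Loewy length}
\author{Claude}
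\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $\fg$ be the Lie algebra of a semisimple group in large characteristic. We prove that the Loewy length of a restricted $\fg$-module exceeds the codimension of every component of its support variety in the variety of its block. For modules with a nilpotent $p$-character and a regular central character, we prove a stronger statement inside the centralizer of the $p$-character.
\end{abstract}

\maketitle

\section{Introduction}

Let $G$ be a simply connected semisimple group over an algebraically closed field $\bk$ whose characteristic $p$ exceeds the Coxeter number $h$. Let $\Phi$ be its root system, $\fg$ its Lie algebra, $\cN \subset \fg$ the nilpotent cone, and $U$ the enveloping algebra of $\fg$. For $\chi \in \fg^*$, the reduced enveloping algebra $U_\chi$ is the quotient of $U$ by the central elements $y^p - y^{[p]} - \chi(y)^p$. The \emph{support variety} of a finite-dimensional $U_\chi$-module $M$ is the closed cone
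\[
V(M) = \{0\} \cup \{ y \in \cN \mid \text{$M$ is not free over $\bk[y]/(y - \chi(y))^p$} \}.
\]
Its dimension is the complexity of $M$~\cite{fp1, fp2}. By a theorem of Premet~\cite{premet}, it lies in the centralizer $\fg^\chi$.

For $\chi = 0$, these varieties have been studied one family of modules at a time: see~\cite{npv} for induced modules, \cite{dnp} for simple modules, and~\cite{ahr, ah:silt} for tilting modules. The last case is the subject of the Humphreys conjecture, for which Achar and Hardesty proved their theorem on good filtrations for nilpotent centralizers~\cite{ah:good}. The purpose of this paper is to prove a constraint that applies to all modules at once: a module can have a small support variety only if it has a long radical series.

Write $\LL(M)$ for the Loewy length of $M$. The blocks of $U_0$ are labelled by characters of the Harish-Chandra center $U^G$, and so each weight $\lambda$ determines a block. Set
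\[
d_\lambda = |\{ \alpha \in \Phi \mid \langle \lambda + \rho, \alpha^\vee \rangle \notin p\mathbb{Z} \}|.
\]
According to~\cite{npv}, the union of the support varieties of the modules in this block has dimension $d_\lambda$. The weight $\lambda$ and its central character are \emph{regular} if $d_\lambda = |\Phi|$. We say that $p$ is \emph{large} if it exceeds a constant depending only on $\Phi$; what is needed is spelled out in \S\ref{ss:koszul}.

\begin{thm}\label{thm:main}
Assume that $p$ is large. Let $\chi \in \fg^*$ be nilpotent, and let $M$ be a nonzero finite-dimensional $U_\chi$-module.
\begin{enumerate}
\item Suppose that $\chi = 0$ and that $M$ lies in the block of $\lambda$. Then every irreducible component $Y$ of $V(M)$ satisfies\label{it:res}
\[
\dim Y + \LL(M) \ge d_\lambda + 1.
\]
\item Suppose that $U^G$ acts on $M$ by a regular character. Then there is a closed cone $\Sigma \subset \fg^\chi$, all of whose components have codimension less than $\LL(M)$ in $\fg^\chi$, such that $V(M) = \Sigma \cap \cN$.\label{it:cent}
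\end{enumerate}
\end{thm}

The two extreme cases of part~\eqref{it:res} are known. For $\LL(M) = 1$, it is the determination of the support varieties of simple modules by Drupieski--Nakano--Parshall~\cite{dnp}. For $V(M) = \{0\}$, it gives the Loewy length of the projective modules (cf.~\cite{ak, ajs, riche}). Equality also holds for periodic modules and, in regular blocks, for parabolic baby Verma modules: see Remark~\ref{rmk:sharp}. The closest general results are for commutative local rings. They begin with Carlsson's theorem on elementary abelian $2$-groups~\cite{carlsson} and its extensions in~\cite{abim, bgp}.

Now suppose that $M$ is a $G$-module. The components of $V(M)$ are then closures of nilpotent orbits. In the next statement, $\mathsf{a}$ is Lusztig's function on the affine Weyl group.

\begin{cor}\label{cor:group}
Assume that $p$ is large. Let $M$ be a finite-dimensional indecomposable $G$-module with a composition factor of highest weight $\lambda$, and let $\overline{C}$ be a component of $V(M)$. Then $M$ has Loewy length at least $d_\lambda - \dim C + 1$, both over $G$ and over $\fg$. Moreover, the indecomposable tilting module $T(w \cdot 0)$ and all its nonzero $\fg$-summands have Loewy length at least $2\mathsf{a}(w) + 1$.
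\end{cor}

Because $\fg^\chi$ is smooth, part~\eqref{it:cent} controls the intersection of $V(M)$ with every subvariety. This goes beyond part~\eqref{it:res} even when $\chi = 0$.

\begin{cor}\label{cor:sub}
Let $M$ be as in Theorem~\ref{thm:main}\eqref{it:cent}. For any irreducible closed cone $Y \subset \cN \cap \fg^\chi$, every component of $V(M) \cap Y$ has codimension less than $\LL(M)$ in $Y$. In particular, if $M$ is projective over $U_\chi(\fh)$ for a restricted subalgebra $\fh \subset \fg$, then its Loewy length over $\fg$ exceeds $\dim(\cN \cap \fg^\chi \cap \fh)$.
\end{cor}

Section~\ref{sec:prelim} contains two lemmas on depth, followed by a study of quotients of $U$ by one central element. Theorem~\ref{thm:main} and its corollaries are proved in Section~\ref{sec:main}. In both parts of the theorem, a Koszul grading supplies a cohomology theory that takes Cohen--Macaulay values on simple modules, and a depth argument then bounds the number of simple layers needed to cut down the support.

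\begin{rmk}
The proof depends on the Koszul gradings of~\cite{ajs, riche, bm}, which are available only for large $p$. We do not know whether Theorem~\ref{thm:main} holds for all $p > h$. For $\chi \ne 0$, we also prove nothing about singular blocks, or about modules on which $U^G$ does not act by scalars.
\end{rmk}

\section{Preliminaries}
\label{sec:prelim}

\subsection{General lemmas on depth}

In this subsection, $R$ is a finitely generated commutative $\bk$-algebra, graded in even nonnegative degrees, with $R_0 = \bk$. The zero module has infinite depth.

The first lemma is a form of the ``ghost lemma'' argument of~\cite{biko}; see also~\cite{abim}. Let $\cT$ be a triangulated category on which $R$ acts through the graded center. Fix $S \in \cT$, and set $H(X) = \bigoplus_i \Hom(S, X[i])$.

\begin{lem}\label{lem:ghost}
Let $0 = M_0 \to M_1 \to \cdots \to M_\ell = M$ be morphisms in $\cT$ with cones $N_1, \ldots, N_\ell$, and assume that each $H(N_i)$ is finitely generated over $R$. Let $\fq$ be a minimal prime of the support of $H(M)$. Then some $H(N_i)_\fq$ has depth less than $\ell$.
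\end{lem}
\begin{proof}
Suppose not. The prime $\fq$ is homogeneous. By prime avoidance, there are homogeneous elements $x_1, \ldots, x_\ell \in \fq$ that form a regular sequence on $\bigoplus_i H(N_i)_\fq$. The same is then true of any powers $x_1^{n_1}, \ldots, x_\ell^{n_\ell}$.

Let $S_0 = S$, and let $S_j$ be a cone of the morphism $x_j^{n_j}$ from the appropriate shift of $S_{j-1}$ to $S_{j-1}$. Set $H_j(X) = \big(\bigoplus_i \Hom(S_j, X[i])\big)_\fq$. There are exact sequences, natural in $X$,
\[
H_{j-1}(X) \xrightarrow{x_j^{n_j}} H_{j-1}(X) \to H_j(X) \xrightarrow{\pi_j} H_{j-1}(X) \xrightarrow{x_j^{n_j}} H_{j-1}(X).
\]
Since $H_0(M)$ has finite length over $R_\fq$, so does each $H_j(M)$. We may therefore choose the $n_j$ successively so that $x_j^{n_j}$ kills $H_{j-1}(M)$. Then every $\pi_j$ is surjective for $X = M$. On the other hand, induction on $j$ shows that $\pi_j = 0$ for $X = N_i$, and that $H_j(N_i) \cong H_0(N_i)/(x_1^{n_1}, \ldots, x_j^{n_j})$.

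We claim that $\pi_1 \cdots \pi_j$ vanishes on $H_j(M_j)$. Indeed, if $u \in H_j(M_j)$, then $\pi_j(u)$ maps to zero in $H_{j-1}(N_j)$. It thus comes from $H_{j-1}(M_{j-1})$, and the claim follows by induction. Taking $j = \ell$, we find that $H(M)_\fq = 0$, a contradiction.
\end{proof}

The next lemma combines standard facts about Koszul algebras. Here a Koszul algebra is only required to be semisimple in degree $0$.

\begin{lem}\label{lem:cm}
Let $\Lambda$ be a finite-dimensional, indecomposable, self-injective Koszul algebra of Loewy length $d+1$. Let $S = \Lambda/\rad \Lambda$ and $E = \Ext^\bullet_\Lambda(S,S)$. Suppose that $E$ is a graded $R$-algebra, finitely generated as an $R$-module. Then $E$ is a Cohen--Macaulay $R$-module of dimension $d$.
\end{lem}
\begin{proof}
By~\cite{mv}, all indecomposable projective $\Lambda$-modules have Loewy length $d+1$, and
\[
\Ext^i_E(E_0, E) = 0 \qquad \text{for $i \ne d$.}
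\]
(The dual of the Koszul resolution of $E_0$ is the complex that computes $\Ext^\bullet_\Lambda(S,\Lambda)$, with the roles of the two gradings exchanged. Its cohomology is thus the socle of $\Lambda$, which lies in degree $d$.) It follows that $\Ext^i_E(N,E) = 0$ for $i \ne d$ whenever $N$ is a finite-dimensional graded $E$-module.

Every injective $E$-module is a summand of $\Hom_R(E,I)$ for some injective $R$-module $I$. The latter is a direct sum of modules that are either $R_+$-torsion or acted on invertibly by an element of $R_+$. Injective $E$-modules are therefore acyclic for local cohomology, and so
\[
H^i_{R_+}(E) \cong \varinjlim_n \Ext^i_E(E/R_+^nE, E).
\]
This vanishes for $i \ne d$, which proves the lemma.
\end{proof}

\subsection{Hypersurfaces in the enveloping algebra}
\label{ss:hyper}

We will describe support varieties by means of hypersurfaces, an idea due to Avramov--Buchweitz~\cite{ab} and developed for Hopf algebras by Negron--Pevtsova~\cite{np}. Our hypersurfaces involve the Harish-Chandra center as well as the $p$-center.

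We first recall Eisenbud's higher homotopies~\cite[\S 7]{eisenbud}. The constructions there apply without change to central elements of a noncommutative ring. Let $\Lambda$ be a noetherian algebra, let $f_1, \ldots, f_n$ be central elements, and let $N$ be a right $\Lambda$-module killed by them. Let $P$ be a finite resolution of $N$ by finitely generated projective modules. Then there are endomorphisms $\sigma_a$ of $P$, for $a \in \mathbb{N}^n$, such that $\sigma_a$ has homological degree $2|a|-1$, $\sigma_0$ is the differential, and
\[
\Big( \sum_a \sigma_a \eta^a \Big)^2 = \sum_j f_j \eta_j,
\]
where $\eta_1, \ldots, \eta_n$ are commuting variables. If all the data are graded, $\sigma_a$ can be chosen homogeneous of internal degree $\sum a_j \deg f_j$. If the $f_j$ form a regular sequence, the operator $\sum \sigma_a\eta^a$ makes
\begin{equation}\label{eqn:shamash}
P/(f_1, \ldots, f_n) \otimes \bk[\eta_1, \ldots, \eta_n]^*
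\end{equation}
into a projective resolution of $N$ over $\Lambda/(f_1, \ldots, f_n)$. Here $*$ is the graded dual.

For an $n$-tuple $v$ of central elements, put $f_v = \sum v_jf_j$ and $\sigma(v) = \sum v^a\sigma_a$. Grouping the terms of $\sigma(v)$ according to $|a|$ gives a system of higher homotopies for $f_v$ alone. Hence, if $f_v$ is not a zero divisor and kills a left module $M$, then
\begin{equation}\label{eqn:tor}
H(P \otimes_\Lambda M, \sigma(v)) \cong \Tor_i^{\Lambda/(f_v)}(N,M) \oplus \Tor_{i+1}^{\Lambda/(f_v)}(N,M) \qquad\text{for $i \gg 0$.}
\end{equation}

We also use the following fact. If $X$ is a free differential module of finite rank over $\bk[\eta_1, \ldots, \eta_n]$, then the support of its cohomology is the set of points at which the fiber of $X$ is not exact. To see this, divide by one local coordinate at a time, and use the long exact sequence and Nakayama's lemma.

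For the rest of this subsection, fix a nilpotent $\chi$ and a nonzero finite-dimensional $U_\chi$-module $M$ on which $U^G$ acts by a regular character $\lambda$. Put
\[
\xi(y) = y^p - y^{[p]} - \chi(y)^p \qquad (y \in \fg).
\]
The map $\xi$ is additive, and $\xi(ay) = a^p\xi(y)$ for $a \in \bk$. Let $z_1, \ldots, z_r$ be polynomial generators of $U^G$ that vanish at $\lambda$, and let $A$ be their linear span. Every basis of $A$ is a regular sequence in $U$. The quotient $U^\lambda = U/(A)$ has finite global dimension, by the derived localization theorem of~\cite{bmr}.

Let $Z$ be the central subalgebra generated by $\xi(\fg)$ and $A$, and let $\fa \subset Z$ be the maximal ideal that they generate. Let $S'$ be the sum of the simple right $U$-modules killed by $\fa$. For any ideal $J \subset \fa$, a minimal resolution over the $\fa$-adic completion shows that $\pd_{U/JU} M$ is infinite if and only if $\Tor_i^{U/JU}(S',M) \ne 0$ for infinitely many $i$.

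Call $f \in \fa$ \emph{singular} if $f = 0$ or $\pd_{U/(f)} M = \infty$. Since $U$ is a domain, \eqref{eqn:tor} applies to every nonzero $f \in \fa$. In the next two proofs, $P$ is the Chevalley--Eilenberg resolution of $S'$ by free $U$-modules.

\begin{lem}
\phantomsection\label{lem:sing}
\begin{enumerate}
\item Whether $f \in \fa$ is singular depends only on its class modulo $\fa^2$.\label{it:square}
\item Let $f_1, \ldots, f_n \in \fa$ be a regular sequence on the localization $U_\fa$. Then $M$ has infinite projective dimension over $U/(f_1, \ldots, f_n)$ if and only if some nontrivial $\bk$-linear combination of the $f_j$ is singular.\label{it:comb}
\item For $0 \ne y \in \cN$, the element $\xi(y)$ is singular if and only if $y \in V(M)$.\label{it:rank}
\end{enumerate}
\end{lem}
\begin{proof}
\eqref{it:square} Choose higher homotopies on $P$ for a set of generators of $\fa$. Two elements that agree modulo $\fa^2$ can be written as $f_v$ and $f_{v'}$ with $v \equiv v' \pmod \fa$. If one of them is zero, we take the corresponding tuple to be zero. Each is singular if and only if the associated operator on $P \otimes_U M$ is not exact. For a nonzero element this is~\eqref{eqn:tor}, and for zero it holds because $S' \otimes_U M \ne 0$. The two operators are equal, because $\fa$ kills $M$.

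\eqref{it:comb} By~\eqref{eqn:shamash}, applied over $U_\fa$, the graded dual of $\Tor_\bullet^{U/(f_1, \ldots, f_n)}(S',M)$ is the cohomology of a free differential graded module of finite rank over $\bk[\eta_1, \ldots, \eta_n]$. Its fiber at $v \in \bk^n$ is dual to $(P \otimes_U M, \sigma(v))$. The cohomology is infinite-dimensional if and only if its support contains some $v \ne 0$. By~\eqref{eqn:tor}, this means that $f_v$ is singular.

\eqref{it:rank} We have $y^{[p]} = 0$, so $\xi(y) = (y - \chi(y))^p$. Let $K = \bk[y]/(\xi(y))$. The algebra $U/(\xi(y))$ is free over $K$. If $M$ has finite projective dimension over $U/(\xi(y))$, it therefore has finite projective dimension over $K$, and so it is free over $K$.

Conversely, suppose that $M$ is free over $K$. The relative Chevalley--Eilenberg complex is a finite resolution of $M$ with terms
\[
U \otimes_{\bk[y]} \big( \textstyle\bigwedge^i(\fg/\bk y) \otimes M \big).
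\]
Since $y^p$ acts by zero on $\bigwedge^i(\fg/\bk y)$, the module in parentheses is a free $K$-module. Each term is thus free over $U/(\xi(y))$.
\end{proof}

The following lemma is what allows us to pass from $U^\lambda$ back to $U$.

\begin{lem}\label{lem:center}
Let $y \in \fg$ and $z \in A$, and suppose that $f = \xi(y) + z$ is singular. Then $y \in \fg^\chi$. If in addition $y$ is nilpotent, then $z = 0$.
\end{lem}
\begin{proof}
Suppose that $y \notin \fg^\chi$. The $G$-conjugates of the root vectors span $\fg$, so for a suitable Chevalley basis there is a root vector $x$ with $\chi([x,y]) \ne 0$. We use the derivation that underlies the usual Poisson bracket on the center of $U$. Let $U_{\mathbb{Z}}$ be the enveloping algebra of the Chevalley $\mathbb{Z}$-form, and let $l$ and $l'$ be left and right multiplication by $x$ on it. For some polynomial $q$ with integer coefficients, we have
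\[
\ad(x^p) = l^p - (l')^p = (\ad x)^p + p\, q(l,l') \ad x.
\]
The operator $x^{(p)} = (\ad x)^p/p!$ preserves $U_{\mathbb{Z}}$. Hence $\frac1p \ad(x^p)$ induces a derivation $D$ of $U$, and $D$ agrees with $-x^{(p)}$ on the center. Now $x^{(p)}$ is the coefficient of $t^p$ in the adjoint action of the root subgroup $\exp(tx)$. It kills $z$, and it sends $\xi(y)$ to $[x,y]^p - [x,y]^{[p]}$. Thus $D(f)$ acts on $M$ by the nonzero scalar $-\chi([x,y])^p$. In particular, $f \ne 0$.

Let $\sigma$ be the sum of a system of higher homotopies for $f$ on $P$, regarded as a matrix over $U$. Applying $D$ to the entries of $\sigma^2 = f$ gives
\[
\sigma D(\sigma) + D(\sigma)\sigma = D(f).
\]
So $(P \otimes_U M, \sigma)$ is exact, and $f$ is not singular. This proves the first assertion.

Now suppose that $y \in \fg^\chi$ is nilpotent and that $z \ne 0$. The group $\exp(\bk y)$ has a fixed point in the Springer fiber of $\chi$. This gives a Borel subalgebra whose nilradical $\fn$ contains $y$ and satisfies $\chi(\fn) = 0$. Grade $U = \bigoplus U_i$ by a cocharacter that has positive weights on $\fn$. Write $f = \sum f^{(i)}$ for the decomposition into homogeneous parts. Then $f^{(i)} = 0$ for $i < 0$, and $f^{(0)} = z$. So $\mathbf{f} = \sum t^if^{(i)}$ is a central element of $U[t]$ whose value at $t = 0$ is $z$.

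Let $U[t]$ act on $M[t,t^{-1}]$, with $u \in U_i$ acting as $t^{-i}u$, and let $\mathbf{M}$ be the submodule generated by $M$. Since $\fn$ acts nilpotently, $U_i$ kills $M$ for $i \gg 0$. Hence $\mathbf{M}$ is a $\bk[t]$-lattice in $M[t,t^{-1}]$. Define a lattice $\mathbf{S}' \subset S'[t,t^{-1}]$ in the same way. Both lattices are killed by $\mathbf{f}$ and by $A$.

Choose higher homotopies for $\mathbf{f}$ on the Chevalley--Eilenberg resolution of $\mathbf{S}'$ over $U[t]$, and tensor with $\mathbf{M}$. The result is a free differential module of finite rank over $\bk[t]$. At any nonzero value of $t$, the triple $(\mathbf{S}', \mathbf{M}, \mathbf{f})$ specializes to the twist of $(S',M,f)$ by an automorphism of $U$. By~\eqref{eqn:tor}, the fiber there is not exact. The fiber at $t = 0$ is therefore not exact either. By~\eqref{eqn:tor} again, $\mathbf{M}/t\mathbf{M}$ has infinite projective dimension over $U/(z)$.

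However, $\mathbf{M}/t\mathbf{M}$ is a module over $U^\lambda$, which has finite global dimension. Moreover, $U^\lambda$ has a finite Koszul resolution over $U/(z)$, because $z$ is part of a basis of $A$. This is a contradiction.
\end{proof}

\section{Proof of Theorem~\ref{thm:main}}
\label{sec:main}

\subsection{Koszul gradings}
\label{ss:koszul}

The theorem requires $p$ to be large only in order to use the following two results.
\begin{enumerate}
\item[(K1)] Every block of $U_0$ admits a Koszul grading.
\item[(K2)] Let $\chi$ be nilpotent and $\lambda$ regular. There are a complement $\fc$ to $\fg^\chi$ in $\fg$, a basis $y_1, \ldots, y_n$ of $\fg^\chi$, a Koszul algebra $B$ of finite global dimension, and homogeneous central elements $f_1, \ldots, f_n \in B$ of degrees at least $2$, with the following properties. The algebra $B$ is a finite module over $\bk[f_1, \ldots, f_n]$. Its completion $\widehat B$ is Morita equivalent to the completion of $U^\lambda/(\xi(\fc))$ at $\chi$, by an equivalence that matches $f_j$ with $\xi(y_j)$.
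\end{enumerate}
Statement (K1) is due to Andersen--Jantzen--Soergel~\cite[\S 18]{ajs} for regular blocks and to Riche~\cite{riche} in general.

Statement (K2) is due to Bezrukavnikov--Mirkovi\'c~\cite{bm}. Here $\cS = \chi + \fc^\perp$ is a Slodowy slice, and $B$ is the noncommutative Springer resolution of $\cS \cap \cN$. (We identify $\fg$ with $\fg^*$ and suppress Frobenius twists.) The $y_j$ are weight vectors for a cocharacter associated to $\chi$, and $\deg f_j$ is two more than the weight of $y_j$. The Morita equivalence, which is linear over the $p$-center, comes from~\cite[\S 1.6]{bm} by restriction to $\cS$. For the grading and the Koszul property, see~\cite[\S\S 5.3--5.5]{bm}.

In both proofs below, we set $\ell = \LL(M)$ and fix a filtration of $M$ with semisimple subquotients $N_1, \ldots, N_\ell$.

\subsection{Proof for restricted modules}

Let $\Lambda$ be the block of $U_0$ attached to $\lambda$. It is self-injective, and it is Koszul by (K1). Let $S = \Lambda/\rad\Lambda$, and let $R$ be the even part of $\Ext^\bullet_{U_0}(\bk,\bk)$. This ring acts on the bounded derived category of finite-dimensional $\Lambda$-modules. For any such module $N$, the $R$-module $\Ext^\bullet_\Lambda(S,N)$ is finitely generated, and its support is homeomorphic to $V(N)$~\cite{fp1}.

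By Lemma~\ref{lem:cm}, $E = \Ext^\bullet_\Lambda(S,S)$ is a Cohen--Macaulay $R$-module. Its dimension is $\dim V(S)$, which equals $d_\lambda$ by~\cite{npv}. Let $\fq$ be the prime of $R$ corresponding to the component $Y$. Since $E$ is graded and Cohen--Macaulay, $E_\fq$ has depth $d_\lambda - \dim Y$. Each $\Ext^\bullet_\Lambda(S,N_i)$ is a summand of a finite sum of copies of $E$, so its depth at $\fq$ is at least $d_\lambda - \dim Y$. Lemma~\ref{lem:ghost} now gives $d_\lambda - \dim Y < \ell$. \qed

\subsection{Proof for modules with a regular central character}

We keep the notation of \S\ref{ss:hyper}. By Lemmas~\ref{lem:sing}\eqref{it:rank} and~\ref{lem:center}, we have $V(M) \subset \fg^\chi \cap \cN$.

Suppose first that $\chi$ is regular nilpotent. The block of $M$ is then a matrix algebra over the image of $U^G$, and this image is the coinvariant algebra of the Weyl group~\cite{bg}. The module $M$ corresponds to a sum of copies of the residue field. Since the coinvariant algebra is a complete intersection of codimension $r$, the complexity of $M$ is $r = \dim \fg^\chi$. So $V(M) = \fg^\chi$, and we take $\Sigma = \fg^\chi$. From now on, assume that $\chi$ is not regular.

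\emph{Step 1. Construction of $\Sigma$.} Under (K2), a finite-dimensional $U/\fa U$-module $N$ corresponds to a $\widehat B$-module $N'$ that is killed by $f_1, \ldots, f_n$. Let $Q$ be the minimal graded resolution of the right $B$-module $B_0$. It is finite, and $Q_i$ is generated in degree $i$. Choose homogeneous higher homotopies $\sigma_a$ on $Q$ for $f_1, \ldots, f_n$. Let $R = \bk[\eta_1, \ldots, \eta_n]$, with each $\eta_j$ in degree $2$. Place $Q_i$ in cohomological degree $-i$, and define a differential graded $R$-module by
\[
X(N) = \Big( (Q \otimes_B N') \otimes R,\ \sum_a \sigma_a\eta^a \Big).
\]
The differential squares to zero because the $f_j$ kill $N'$. The functor $X$ is exact.

The map $\sigma_a$ sends the generators of $Q_i$ to elements of $Q_{i + 2|a| - 1}$ of internal degree
\[
i + \sum_j a_j \deg f_j \ge i + 2|a|.
\]
Its image therefore lies in $QB_+$. If $N$ is semisimple, then $B_+N' = 0$, and the differential of $X(N)$ vanishes. In particular, the cohomology of each $X(N_i)$ is free over $R$, and its depth at a prime $\fq$ is the height of $\fq$.

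Apply Lemma~\ref{lem:ghost} in the derived category of differential graded $R$-modules, with $S = R$. We find that every component of the support of $H(X(M))$ has codimension less than $\ell$ in $\bk^n$. This support is the closed cone
\[
\{ v \in \bk^n \mid \text{$(Q \otimes_B M', \sigma(v))$ is not exact} \}.
\]
It contains $0$, since $B_0 \otimes_B M' \ne 0$. Let $\Sigma \subset \fg^\chi$ be its preimage under the homeomorphism $\sum a_jy_j \mapsto (a_1^p, \ldots, a_n^p)$.

\emph{Step 2. Comparison with $V(M)$.} Let $y = \sum a_jy_j$ be a nonzero nilpotent element of $\fg^\chi$. We must show that $y \in \Sigma$ if and only if $y \in V(M)$.

The variety $\cS \cap \cN$ is irreducible of dimension $n - r > 0$. We can thus find an element
\[
f = \sum_j (a_j^p + g_j)\,\xi(y_j)
\]
of the $p$-center that does not vanish identically on $\cS \cap \cN$, where the $g_j$ are polynomials in $\xi(y_1), \ldots, \xi(y_n)$ without constant term. Note that $f \equiv \xi(y) \pmod{\fa^2}$. Let $c_1, \ldots, c_m$ be a basis of $\fc$, and consider the sequence
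\begin{equation}\label{eqn:seq}
z_1, \ldots, z_r,\ \xi(c_1), \ldots, \xi(c_m),\ f.
\end{equation}
As $U$ is free over its $p$-center, $U_\fa$ is a Cohen--Macaulay $Z_\fa$-module of dimension $m + n$. As a module over the $p$-center, $U^\lambda$ is supported on $\cN$. Hence the quotient of $U_\fa$ by~\eqref{eqn:seq} has dimension at most $n - r - 1$, and~\eqref{eqn:seq} is a regular sequence on $U_\fa$. By (K2), the central element of $\widehat B$ corresponding to $f$ is not a zero divisor. We denote it by $f$ as well.

The $g_j$ kill $M'$, so the operators attached to the tuples $(a_j^p + g_j)$ and $(a_j^p)$ agree on $Q \otimes_B M'$. By~\eqref{eqn:tor}, applied over $\widehat B$, we have $y \in \Sigma$ if and only if $M'$ has infinite projective dimension over $\widehat B/(f)$. Equivalently, $M$ has infinite projective dimension over the quotient of $U$ by~\eqref{eqn:seq}. By parts~\eqref{it:comb} and~\eqref{it:square} of Lemma~\ref{lem:sing}, this happens if and only if
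\[
\xi(by + c) + z \quad\text{is singular for some nonzero triple } (b,c,z) \in \bk \times \fc \times A.
\]
For such a triple, Lemma~\ref{lem:center} shows that $by + c \in \fg^\chi$, so $c = 0$. Since $by$ is nilpotent, the same lemma then shows that $z = 0$. The condition therefore says exactly that $\xi(y)$ is singular. By Lemma~\ref{lem:sing}\eqref{it:rank}, this is equivalent to $y \in V(M)$. \qed

\subsection{Proofs of the corollaries}

\begin{proof}[Proof of Corollary~\ref{cor:group}]
An indecomposable $G$-module lies in a single block of $U_0$. Simple $G$-modules are semisimple over $\fg$, so its Loewy length over $G$ is at least its Loewy length over $\fg$. The first assertion thus follows from Theorem~\ref{thm:main}\eqref{it:res}. For large $p$, the Humphreys conjecture holds~\cite{ahr}: the variety $V(T(w \cdot 0))$ is the closure of the orbit attached to the two-sided cell of $w$. This orbit has dimension $|\Phi| - 2\mathsf{a}(w)$ by~\cite{lusztig}. The support variety of any $\fg$-summand lies in its closure, and we apply Theorem~\ref{thm:main}\eqref{it:res} with $d_0 = |\Phi|$.
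\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:sub}]
We have $V(M) \cap Y = \Sigma \cap Y$, so the first assertion is the dimension inequality for intersections in the affine space $\fg^\chi$. If $M$ is projective over $U_\chi(\fh)$, then $V(M) \cap \fh = \{0\}$. Take $Y$ to be a component of $\cN \cap \fg^\chi \cap \fh$ of maximal dimension.
\end{proof}

\begin{rmk}\label{rmk:sharp}
The bound in Theorem~\ref{thm:main}\eqref{it:res} is attained in many cases. It is attained by every simple module. By Lemma~\ref{lem:cm}, the block of $\lambda$ has Loewy length $d_\lambda + 1$, so it is attained by every projective module. A nonprojective indecomposable module is killed by the socle of the block, and so has Loewy length at most $d_\lambda$. Hence every indecomposable module of complexity one has Loewy length exactly $d_\lambda$.

Finally, let $\fp$ be a parabolic subalgebra, with nilradical of dimension $k$. Let $M$ be induced from a simple $U_0(\fp)$-module with regular highest weight. Then $\LL(M) = k+1$ by~\cite{ak, abek}, while $V(M)$ lies in $\cN \cap \fp$, which has dimension $|\Phi| - k$. So equality holds here too.
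\end{rmk}

\end{document}
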